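# Superconsistent contrast estimation of locally stationary LARCH and bilinear processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine optimal rates of estimation for infinite memory processes whose conditional mean and volatility are linear in the past observations. This class contains the LARCH($\infty$), AR-LARCH and ARCH-type bilinear processes. Their volatility crosses zero, which defeats the Gaussian quasi-likelihood, and existing estimators converge at the usual rates or more slowly. We show that the usual rates are not optimal. Apart from one scale factor, all parameters can be estimated with an error of order $1/n$ when they are constant. When they follow $\beta$-Hölder curves, the error is of order $n^{-\beta/(\beta+1)}$ instead of $n^{-\beta/(2\beta+1)}$. Both rates are minimax. The estimator minimizes a localized Cauchy contrast and does not use the law of the innovations. It needs one moment, or two under long memory. For finite order models we obtain its limit law, a functional of a Poisson process. For stationary long memory LARCH processes observed without their infinite past, we estimate the memory parameter with an error of order $(\log n)^2/n$.

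## 1. Introduction

In the theory of local stationarity founded by Dahlhaus [5], a parameter curve of smoothness $\beta$ is estimated at the rate $n^{-\beta/(2\beta+1)}$ of nonparametric regression. Dahlhaus, Richter and Wu [6] extended this theory to nonlinear Markov models, and Bardet, Doukhan and Wintenberger [2] to processes with infinite memory. The quasi-likelihood results of [2] require a volatility bounded away from zero. This excludes the LARCH processes of Robinson [17], a basic model for leverage and long memory in volatility [10]. For them, [2] uses least squares, with eight moments and quickly decaying coefficients, and obtains an error slightly larger than $n^{-\beta/(2\beta+1)}$ for $\beta\le1$.

The vanishing volatility is already a difficulty for constant parameters. Francq and Zakoïan [9] showed that the quasi-maximum likelihood estimator is in general inconsistent, and proposed a $\sqrt n$-consistent weighted least squares estimator. Other $\sqrt n$-consistent estimators are due to Truquet [19] and Bardet [1]. For coefficients of order $j^{-\kappa}$ with $1/2<\kappa<1$, Beran and Schützner [3] reached only the rate $n^{\kappa-1/2}$ from a finite past, and asked how far it can be improved. There were signs that $\sqrt n$ is not the end of the matter. Remark 3 of [3] notes that an asymptotic variance may tend to zero with the regularization parameter. The Gaussian limits in [19] can be made arbitrarily close to a law carried by a line. To our knowledge, no rate beyond $\sqrt n$ has been established.

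The aim of this paper is to find the optimal rates. We consider the ARCH-type bilinear models of Giraitis and Surgailis [11], with time varying coefficients:
$$X_t=\sum_{j\ge1}a_j(\theta_t)X_{t-j}+s_t\,\xi_t\Big(1+\sum_{j\ge1}b_j(\theta_t)X_{t-j}\Big).$$
The zeros of the volatility turn out to be the most informative part of the sample. Take $X_t=s\xi_t(1+bX_{t-1})$. About $nx$ of the values $X_{t-1}$ lie within $x$ of $-1/b$, and the next observation is then of size $x$. The scatter plot is thus pinched at $-1/b$, and the pinch can be located within $1/n$.

We prove that this effect governs every parameter except the scale $s$, including the autoregressive coefficients. Theorems 3.1 and 3.2 give the minimax rate $n^{-\beta/(\beta+1)}$ for every $\beta>0$. Theorem 3.3 gives the rate $1/n$ and the limit law for constant parameters. Theorem 3.4 treats long memory with an unobserved past. The rate proofs use no mixing and no approximation by stationary versions. Contraction is required only along the true curve, and square summable coefficients are allowed.

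Several ingredients are classical. The rate $1/n$ and Poisson limits occur for singular densities [12] and threshold models [4], and $n^{-\beta/(\beta+1)}$ occurs in boundary regression [13]. The hyperbolic geometry of the Cauchy likelihood is described in [16], and its minimizer is the conformal barycenter of [7]. Estimation over a net goes back to Le Cam [14]. Weights depending on the past are used in [15, 9].

Section 2 introduces the model. Section 3 defines the estimator and states the results, and Section 4 gives examples. The proofs are in Sections 5 and 6.

## 2. Preliminaries

### 2.1. Notation

- $\Theta$ is a compact rectangle of $\mathbb R^d$ with non-empty interior, and $\|\cdot\|_{C^k}$ is the $C^k(\Theta)$ norm.
- $\mathbb H$ is the upper half-plane. For $z\in\mathbb C\setminus\mathbb R$, $z^+$ is whichever of $z,\bar z$ lies in $\mathbb H$.
- $D(z,z')$ is the hyperbolic distance between $z^+$ and $z'^+$:
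$$\cosh D(z,z')=1+\frac{|z^+-z'^+|^2}{2\,|\mathrm{Im}\,z|\,|\mathrm{Im}\,z'|}.$$
- $c$ and $C$ are positive constants that may change from line to line. They do not depend on $n$, on $t$ or on the parameter curves.

### 2.2. The model

Let $a_j,b_j$ be known real functions on $\Theta$ and put
$$f_t(\theta)=\sum_{j\ge1}a_j(\theta)X_{t-j},\qquad M_t(\theta)=1+\sum_{j\ge1}b_j(\theta)X_{t-j}.$$
We observe $X_1,\dots,X_n$, where
$$X_t=f_t+s_tM_t\,\xi_t,\qquad f_t=f_t(\theta_t),\quad M_t=M_t(\theta_t),\quad(\theta_t,s_t)=(\theta^*,s^*)(t/n).\tag{2.1}$$
The $\xi_t$ are i.i.d., $\mathcal F_t=\sigma(\xi_r,\,r\le t)$, and $s^*$ takes values in a fixed compact subset of $(0,\infty)$. As in [2], we set $X_t=0$ for $t\le0$ (*zero start*). For constant parameters we also consider the stationary solution (*stationary start*).

The following assumptions are in force throughout.

**Assumption (N).** *$\xi_0$ has a continuous positive density $p$, and $\sup_x(1+x^2)p(x)<\infty$.*

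**Assumption (I).** *The functions $a_j,b_j$ are $C^1$, $b_1$ does not vanish on $\Theta$, and for some $q\ge2$,*
$$\sum_{j\le q}\big(|a_j(\theta)-a_j(\theta')|+|b_j(\theta)-b_j(\theta')|\big)\ge c\,|\theta-\theta'|,\qquad\theta,\theta'\in\Theta.$$

**Assumption (M).** *One of the following holds, with a fixed $\varrho<1$.*

**(S)** *$\mathbb E|\xi_0|<\infty$, and $r_k:=\sum_{j>k}(\|a_j\|_{C^1}+\|b_j\|_{C^1})<\infty$ for $k\ge0$. The values $(\theta,s)$ of the true curves satisfy*
$$\sum_j\big(|a_j(\theta)|+s\,\mathbb E|\xi_0|\,|b_j(\theta)|\big)\le\varrho.\tag{2.2}$$

**(L)** *$a_j\equiv0$, $\mathbb E\xi_0=0$, $\mathbb E\xi_0^2=1$, and $r_k:=(\sum_{j>k}\|b_j\|^2_{C^{d+1}})^{1/2}<\infty$ for $k\ge0$. The values of the true curves satisfy*
$$s^2\sum_jb_j(\theta)^2\le\varrho.\tag{2.3}$$

For constant parameters there is a causal, stationary and ergodic solution. It is integrable under (S), by [8], and square integrable under (L), by [10]. Put
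$$R_{t,k}=\Big\|\sum_{j>k}a_j(\cdot)X_{t-j}\Big\|_{C^1}+\Big\|\sum_{j>k}b_j(\cdot)X_{t-j}\Big\|_{C^1}.$$

**Lemma 2.1.** *For both starts, $\mathbb E|X_t|\le C$ and $\mathbb ER_{t,k}\le Cr_k$.*

### 2.3. A normal form

Set $a_0=0$, $b_0=1$, $B_j=b_j/b_1$ and $A_j=a_j-a_1B_j$. Define
$$\begin{aligned}m_t(\theta)&=M_t(\theta)/b_1(\theta)=X_{t-1}+B_0(\theta)+\sum_{j\ge2}B_j(\theta)X_{t-j},\\ g_t(\theta)&=f_t(\theta)-a_1(\theta)m_t(\theta)=A_0(\theta)+\sum_{j\ge2}A_j(\theta)X_{t-j}.\end{aligned}$$
The increments of $m_t$ and $g_t$ in $\theta$ do not involve $X_{t-1}$. We have $b_1=1/B_0$, $b_j=B_j/B_0$, $a_1=-A_0/B_0$ and $a_j=A_j+a_1B_j$. Hence (I) gives
$$\sum_{j\in\{0,2,\dots,q\}}\big(|A_j(\theta)-A_j(\theta')|+|B_j(\theta)-B_j(\theta')|\big)\ge c\,|\theta-\theta'|.\tag{2.4}$$

## 3. M-estimation with the Cauchy contrast

### 3.1. The contrast

For $x\in\mathbb R$ and $z\in\mathbb C\setminus\mathbb R$, let
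$$\Phi(x,z)=\log\frac{|x-z|^2}{|\mathrm{Im}\,z|},$$
and let $\Phi=+\infty$ for real $z$. Up to a constant, this is minus the log-density of the Cauchy law with location $\mathrm{Re}\,z$ and scale $|\mathrm{Im}\,z|$.

**Lemma 3.1.** *The function $\Psi(z)=\mathbb E\,\Phi(\xi_0,z)$ has a unique minimizer $\omega$ in $\mathbb H$. There are $\lambda,c>0$ such that, for every $z\notin\mathbb R$, the variable $\psi=\Phi(\xi_0,z)-\Phi(\xi_0,\omega)$ and the distance $D=D(z,\omega)$ satisfy*
$$|\psi|\le D,\qquad0\le\mathbb E\psi\le D^2/2,\qquad\mathbb Ee^{-\lambda\psi}\le e^{-c(D^2\wedge1)}.$$

The unknown point $w_t=s_t\omega$ is treated as a nuisance parameter. Fix a compact rectangle $\Omega\subset\mathbb H$ and $\varepsilon_0>0$. A pair $(\theta,s)$ is *admissible* if it satisfies (2.2) or (2.3), according to the case, and if the $\varepsilon_0$-neighbourhoods of $\theta$ and $s\omega$ lie in $\Theta$ and $\Omega$.

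Let $\hat f_t,\hat M_t$ be the sums $f_t(\cdot),M_t(\cdot)$ restricted to $j<t$. Define the $\mathcal F_{t-2}$-measurable weight
$$W_t=\mathbf 1\big\{\min_{\theta\in\Theta}|\hat M_{t-1}(\theta)|\ge1/2\big\}.$$
It discards the times at which the *previous* volatility might be small.

**Definition 3.1.** Given $u\in(0,1)$, a bandwidth $h$ and a degree $\ell$, put
$$N=2nh,\qquad I=\{t:|t/n-u|\le h\},\qquad y_t=(t/n-u)/h.$$
Let $P$ and $Q$ range over the polynomials of degree at most $\ell$ such that

- $P$ has coefficients in a given translate of $N^{-1}\mathbb Z^d$, and $P([-1,1])\subset\Theta$;
- $Q$ has coefficients in $N^{-1/2}(\mathbb Z+\mathrm i\mathbb Z)$, and $Q([-1,1])\subset\Omega$.

Let $(\hat P,\hat Q)$ minimize over this finite set
$$\sum_{t\in I:\,W_t=1}\Phi\Big(X_t,\ \hat f_t(P(y_t))+Q(y_t)\,\hat M_t(P(y_t))\Big).\tag{3.1}$$
The estimator is $\hat\theta(u)=\hat P(0)$.

### 3.2. The local stationary case

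For $\beta>0$ let $\ell=\lceil\beta\rceil-1$. Let $\mathcal C(\beta,L)$ be the set of curves $(\theta^*,s^*)$ on $[0,1]$ with admissible values whose $\ell$-th derivatives are $(\beta-\ell)$-Hölder with constant $L$.

**Theorem 3.1.** *Consider the zero start and take $h=n^{-1/(\beta+1)}$. For every $u\in(0,1)$,*
$$\lim_{K\to\infty}\limsup_{n\to\infty}\sup_{\mathcal C(\beta,L)}\mathbb P\big(|\hat\theta(u)-\theta^*(u)|>Kn^{-\beta/(\beta+1)}\big)=0.$$

The next result shows that this rate is optimal.

**Theorem 3.2.** *Consider the zero start, and assume that $p$ is $C^1$ with $\int(1+x^2)p'^2/p<\infty$. Let $(\theta_0,s_0)$ be an interior admissible pair with $a_j(\theta_0)=b_j(\theta_0)=0$ for $j>q_0$. Let $\mathbf e\in\mathbb R^d\setminus\{0\}$, and assume one of the following:*

1. *$q_0=1$;*
2. *$a_j(\theta_0+\delta\mathbf e)=a_j(\theta_0)$ and $b_j(\theta_0+\delta\mathbf e)=(1+\delta)b_j(\theta_0)$ for all $j$ and all small $\delta$.*

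*Then for $u\in(0,1)$ there is $c>0$ such that, the infimum being over all estimators,*
$$\liminf_{n\to\infty}\inf_{T_n}\sup_{\mathcal C(\beta,L)}\mathbb P\big(|T_n-\mathbf e\cdot\theta^*(u)|\ge c\,n^{-\beta/(\beta+1)}\big)\ge\tfrac14.$$
*For constant parameters the same holds with $c/n$. Both bounds remain true if $p$ and $s^*\equiv s_0$ are known and $\theta^*$ is confined to a neighbourhood of $\theta_0$.*

**Remark 3.1.** The scale is a genuine exception. If $\theta^*$ is known, the data reduce to the independent variables $s_t\xi_t$, which form an ordinary scale regression.

### 3.3. The stationary case

For a constant admissible pair $(\theta,s)$, take $\ell=0$, $u=3/4$ and $h=1/4$, so that $N=n/2$. Write $\hat\theta$ for the estimator.

We describe its limit law for models of *finite order*, meaning that $a_j\equiv b_j\equiv0$ for $j>q$. In the stationary regime, let $\pi_t$ be the conditional density of $M_t$ given $\mathcal F_{t-2}$. Put
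$$\Gamma_t=\nabla g_t(\theta)+\big(a_1(\theta)+s\omega\,b_1(\theta)\big)\nabla m_t(\theta)\in\mathbb C^d,\qquad\nu(\cdot)=\mathbb E\big[W_t\,\pi_t(0)\,\mathbf 1\{\Gamma_t\in\cdot\}\big],$$
for any $t>q+1$. Let $(x_i,\Gamma^i,\zeta^i)_i$ be a Poisson process on $\mathbb R\times\mathbb C^d\times\mathbb R$ with intensity $dx\,\nu(d\Gamma)\,p(\zeta)d\zeta$. For $v\in\mathbb R^d$ set
$$\varphi_v(x,\Gamma,\zeta)=\Phi\Big(\zeta,\omega+\frac{\Gamma\cdot v}{sx}\Big)-\Phi(\zeta,\omega),\qquad\mathcal L(v)=\lim_{K\to\infty}\sum_{|x_i|\le K}\varphi_v(x_i,\Gamma^i,\zeta^i).$$

**Theorem 3.3.**

1. *For the zero start, $n(\hat\theta-\theta)=O_{\mathbb P}(1)$, uniformly over admissible pairs. The same holds for the stationary start if $kr_k\to0$.*
2. *Consider a model of finite order with the stationary start. Use the lattice $N^{-1}(U+\mathbb Z^d)$, where $U$ is uniform on $[0,1]^d$ and independent of the data. Then $\mathcal L(v)$ exists as a limit in $\mathbb L^1$, and*
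$$N(\hat\theta-\theta)\ \xrightarrow{\ \mathcal D\ }\ \operatorname*{arg\,min}_{v\in U+\mathbb Z^d}\mathcal L(v).$$
*Here $U$ is independent of $\mathcal L$, and the minimizer exists and is unique almost surely.*

Under long memory, the unobserved past is far too large to be neglected at precision $1/n$. It is, however, a very smooth function of time, so it can be estimated. Take $b_j(\theta)=b\,j^{-\kappa}$, with $\theta=(b,\kappa)$ and $\Theta\subset\{b\ne0,\ \kappa>1/2\}$. In (3.1), replace $\hat M_t$ by $\hat M_t+S(y_t/2)$, keeping the same weights. Minimize also over the polynomials $S$ of degree at most $\lceil\log_2n\rceil$ with coefficients in $n^{-1}\mathbb Z\cap[-1,1]$.

**Theorem 3.4.** *Under (L), with the stationary start, this estimator satisfies $\hat\kappa-\kappa=O_{\mathbb P}\big((\log n)^2/n\big)$.*

**Remark 3.2.** The lower bounds are proved at parameters of finite order. They give the minimax rate of any family containing a point as in Theorem 3.2. We do not prove a local lower bound at parameters of infinite order, and we do not claim that the logarithmic factor in Theorem 3.4 is sharp.

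## 4. Examples

### 4.1. Time varying LARCH processes

The model $X_t=\xi_t(\alpha_0+\sum_j\alpha_jX_{t-j})$ with $\alpha_0>0$ corresponds to $s=\alpha_0$ and $b_j=\alpha_j/\alpha_0$. For LARCH($q$), take $\theta=(b_1,\dots,b_q)$ with $b_1\neq0$. Condition 2 of Theorem 3.2 holds at every $\theta_0$, with $\mathbf e=\theta_0$. The local minimax rate is therefore $n^{-\beta/(\beta+1)}$ at every interior admissible parameter. For Lipschitz curves the error is of order $n^{-1/2}$, against slightly more than $n^{-1/3}$ in [2].

The GLARCH(1,1) coefficients $b_j=b\,\gamma^{j-1}$, $|\gamma|<1$, satisfy (I) with $q=2$. The value $\gamma=0$ is of first order, so Theorem 3.2 applies if it is interior.

### 4.2. AR-LARCH processes

The model of [9] is
$$X_t=\sum_{j\le m}\phi_jX_{t-j}+\epsilon_t,\qquad\epsilon_t=s\xi_t\Big(1+\sum_{j\le m'}\alpha_j\epsilon_{t-j}\Big).$$
It has the form (2.1), with $a_j=\phi_j$ and $\sum_jb_jz^j=(\sum_j\alpha_jz^j)(1-\sum_j\phi_jz^j)$. Assumption (I) holds for $\theta=(\phi,\alpha)$ when $\alpha_1\ne0$, since $\alpha$ is a polynomial function of $(a_j,b_j)_{j\le m+m'}$. Condition 2 of Theorem 3.2 holds with $\mathbf e=(0,\alpha)$. Under (2.2), all of $\theta$, including the autoregressive coefficients, is estimated with an error of order $1/n$.

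### 4.3. Time varying long memory

Let $\sum_jb_jz^j=b\,z(1-z)^{\kappa-1}$, with $b\neq0$ and $\kappa\in[\kappa_0,3/2]$, where $1/2<\kappa_0<1$. Then $b_1=b$, $b_2=b(1-\kappa)$ and $\|b_j\|_{C^3}\le Cj^{-\kappa_0}\log^3(j+1)$. Hence (I) and the summability in (L) hold. The value $\kappa=1$ is of first order. The minimax rate for the memory curve $\kappa(u)$ is thus $n^{-\beta/(\beta+1)}$, although the coefficients are not summable when $\kappa<1$.

## 5. Moments and separation properties

### 5.1. Moments and small values of the volatility

*Proof of Lemma 2.1.* Under (S), $\mathbb E|X_t|\le C+\varrho\sup_{r<t}\mathbb E|X_r|$. Under (L), the $X_t$ are martingale differences, so $\mathbb EX_t^2\le C+\varrho\sup_{r<t}\mathbb EX_r^2$. The moment bounds follow by induction or by stationarity.

The bound on $R_{t,k}$ is then immediate under (S). Under (L), orthogonality in the Sobolev space $H^{d+1}(\Theta)$ gives
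$$\mathbb E\Big\|\sum_{j>k}b_jX_{t-j}\Big\|^2_{H^{d+1}}\le Cr_k^2,$$
and this space embeds in $C^1(\Theta)$. ∎

Given $\mathcal F_{t-2}$, the variable $M_t$ is affine in $\xi_{t-1}$ with slope $\sigma_t=b_1(\theta_t)s_{t-1}M_{t-1}$. When $M_{t-1}\neq0$, its conditional density is
$$\pi_t(x)=\frac1{|\sigma_t|}\,p\Big(\frac{x-\mu_t}{\sigma_t}\Big)\le\frac C{|M_{t-1}|},\qquad\mu_t=1+b_1(\theta_t)f_{t-1}+\sum_{j\ge2}b_j(\theta_t)X_{t-j}.\tag{5.1}$$

**Lemma 5.1.** *For every $\varepsilon>0$ there are $\mu>0$ and $t_0$ such that $\mathbb P(|M_t|\le\mu)\le\varepsilon$ for $t\ge t_0$.*

*Proof.* Fix integers $k,m\ge1$, put $K=m^2+k$, and let $0<y\le1/2$ and $t>K+1$. By (5.1),
$$\mathbb P\big(|M_{t-i}|\le y^{K+1-i},\ |M_{t-i-1}|>y^{K-i}\big)\le Cy,\qquad0\le i<K.$$
Hence $\mathbb P(|M_t|\le y^{K+1})\le CKy+\mathbb P(E)$, where $E=\{|M_{t-i}|\le y\text{ for }0\le i\le K\}$.

Let $x_r=\mathbb E[|X_r|\mathbf 1_E]\le C$. For $t-K\le r<t$, equation (2.1) gives
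$$x_r\le\varrho\max_{1\le j\le m}x_{r-j}+C(r_m+y).$$
Iterating $m$ times, we get $x_r\le C(\varrho^m+r_m+y)$ for $t-k\le r<t$. On $E$ we have $1/2\le|M_t-1|\le C\sum_{j\le k}|X_{t-j}|+R_{t,k}$. Therefore
$$\mathbb P(E)\le Ck(\varrho^m+r_m+y)+Cr_k.$$
Choose $k$, then $m$, then $y$. ∎

### 5.2. Geometry of the contrast

*Proof of Lemma 3.1.* Since $\Phi(x,\bar z)=\Phi(x,z)$, we may work in $\mathbb H$. A Möbius isometry $T$ of $\mathbb H$ satisfies $\Phi(Tx,Tz)=\Phi(x,z)+\log|T'(x)|$. Moreover,
$$\Phi(x,\mathrm ie^\tau)=\log(2|x|)+\log\cosh(\tau-\log|x|).$$
So along any unit speed geodesic, $\Phi(\xi_0,\cdot)$ is almost surely a constant plus a translate of $\log\cosh$. Consequently
$$|\Phi(\xi_0,z)-\Phi(\xi_0,z')|\le D(z,z'),\qquad0<\Psi''\le1\text{ along unit speed geodesics},\tag{5.2}$$
and $\Psi'\to1$ along every geodesic ray.

By convexity and compactness of the set of directions, $\Psi>\Psi(\mathrm i)$ outside some hyperbolic ball. The smooth function $\Psi$ therefore has a minimizer $\omega$, unique by strict convexity. The first two bounds follow from (5.2).

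By (N), $p\le Ce^{-\Phi(\cdot,\omega)}$. Möbius invariance then gives
$$\mathbb Ee^{-\psi/2}\le C\int e^{-(\Phi(x,z)+\Phi(x,\omega))/2}dx=C\int\frac{dx}{\sqrt{(1+x^2)(x^2e^{-D}+e^D)}}.$$
The last integral tends to $0$ as $D\to\infty$, by dominated convergence. Choose $D_0$ such that $\mathbb Ee^{-\psi/2}\le1/2$ for $D\ge D_0$. For such $D$ and $\lambda\le1/2$, Jensen's inequality gives $\mathbb Ee^{-\lambda\psi}\le4^{-\lambda}$.

For $D\le D_0$, compactness and (5.2) give $\mathbb E\psi\ge c_0D^2$. If $\lambda\le\min(1/D_0,c_0/2)$, then
$$\mathbb Ee^{-\lambda\psi}\le1-\lambda c_0D^2+\lambda^2D^2\le1-\lambda c_0D^2/2.\qquad∎$$

**Lemma 5.2.** *For $w$ in a compact subset of $\mathbb H$, $\gamma\in\mathbb C\setminus\{0\}$ and $K\ge0$,*
$$\int_{|x|>K}D(w+\gamma/x,w)^2\,dx\le C|\gamma|\min(1,|\gamma|/K).$$

*Proof.* By scaling, we may assume $|\gamma|=1$. For $|x|\ge C_0$, with $C_0$ large, the distance is at most $C/|x|$. For $|x|\le C_0$, the formula for $\cosh D$ bounds it by
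$$C+C\big|\log|x|\big|+\big|\log|x\,\mathrm{Im}\,w+\mathrm{Im}\,\gamma|\big|.$$
The square of this function has a uniformly bounded integral over $[-C_0,C_0]$. ∎

### 5.3. Separation of the parameters

Let $E_n\in\mathcal F_0$ be an event on which $R_{t,t-1}\le1/4$ whenever $t$ or $t+1$ belongs to $I$. From now on we replace $W_t$ by $W_t\mathbf 1_{E_n}$, which does not change the estimator on $E_n$. Then $W_t=1$ implies $|M_{t-1}|\ge1/4$, and (5.1) gives
$$W_t\,\pi_t\le C.\tag{5.3}$$

A *candidate* is a sequence
$$z_t=f_t(\theta_t')+w_t'M_t(\theta_t')+e_t,\qquad t\in I.$$
Here $(\theta'_t,w'_t)\in\Theta\times\Omega$ is deterministic, and $e_t\in\mathbb C$ is $\mathcal F_0$-measurable with $|e_t|\le C$ on $E_n$. When $W_t=1$, we have $M_t\ne0$ and $z_t\notin\mathbb R$ almost surely. Put
$$\delta_t=|\theta_t'-\theta_t|,\qquad\zeta_t=(z_t-f_t)/M_t,\qquad D_t=D(\zeta_t,w_t).$$
By affine equivariance of $\Phi$,
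$$\psi_t:=\Phi(X_t,z_t)-\Phi(X_t,f_t+w_tM_t)=\Phi(\xi_t,\zeta_t/s_t)-\Phi(\xi_t,\omega).$$
Lemma 3.1 therefore applies to $\psi_t$ conditionally on $\mathcal F_{t-1}$, with $D=D_t$.

Write $\Delta$ for the increment from $\theta_t$ to $\theta_t'$, and let $\chi=a_1(\theta_t')+w_t'b_1(\theta_t')$. The normal form gives the key identity
$$\zeta_t=w_t''+\frac{\gamma_t}{M_t},\qquad w_t''=\frac{\chi-a_1(\theta_t)}{b_1(\theta_t)},\qquad\gamma_t=\Delta g_t+\chi\,\Delta m_t+e_t.\tag{5.4}$$
The variable $\gamma_t$ is $\mathcal F_{t-2}$-measurable. Since $b_1$ has constant sign, $w''_t$ lies in a fixed compact subset of $\mathbb H$. Moreover,
$$|w_t''-w_t'|\le C\delta_t,\qquad|\gamma_t|\le C\delta_t(1+R_{t,1})+|e_t|.\tag{5.5}$$
Combining (5.3)–(5.5) with Lemmas 2.1 and 5.2, we obtain
$$\mathbb E[W_tD_t^2]\le C\big(\delta_t+|w_t'-w_t|^2+\mathbb E[|e_t|\mathbf 1_{E_n}]\big).\tag{5.6}$$
This bound is linear in $\delta_t$, not quadratic. The next lemma shows that the linear order is exact. Let $Y_t=W_t(D_t^2\wedge1)$.

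**Lemma 5.3.** *Let $\varepsilon>0$. There are $k,t_0,c,C$, and events $G_t\in\mathcal F_{t-k-1}$ with $\mathbb P(G_t^c)\le\varepsilon$ for $t\ge t_0$, such that every candidate satisfies, on $G_t\cap E_n$,*
$$\mathbb E[Y_t\mid\mathcal F_{t-k-1}]\ge c\big(\delta_t+|w_t'-w_t|^2\big)-C|e_t|,\tag{5.7}$$
$$\mathbb E[Y_t\mid\mathcal F_{t-k-1}]\ge c\,|\Delta B_2|.\tag{5.8}$$

*Proof.* **Step 1: one step ahead.** Suppose that $\pi_t\ge c_0$ on $[-2,2]$ and $|\gamma_t|\le K_0$. We claim that, with $c$ depending on $c_0$ and $K_0$,
$$\mathbb E[D_t^2\wedge1\mid\mathcal F_{t-2}]\ge c\big(|\gamma_t|+|w_t''-w_t|^2\big).\tag{5.9}$$
If $|M_t|\le\eta|\gamma_t|$ with $\eta$ small, then $|\zeta_t|\ge1/\eta-C$, so $D_t\ge1$. This gives the term $|\gamma_t|$. It also gives the whole bound unless $|\gamma_t|$ is small, because $|w_t''-w_t|\le C$.

If $|\gamma_t|$ is small and $M_t\in[1,2]$, then $\zeta_t$ stays in a compact subset of $\mathbb H$. Hence
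$$D_t^2\wedge1\ge c|\zeta_t-w_t|^2\ge c\big(|w''_t-w_t|^2/2-|\gamma_t|^2\big).$$
The two estimates together prove (5.9).

**Step 2: the good events.** The number $\chi$ is bounded and $|\mathrm{Im}\,\chi|\ge c$. So $|x+\chi y|\ge c(|x|+|y|)$ for real $x,y$, and (2.4) gives
$$\sum_{j\in\{0,2,\dots,q\}}|\Delta A_j+\chi\Delta B_j|\ge c_1\delta_t.\tag{5.10}$$
For any $k$, the lags $j>k$ contribute to $\Delta g_t+\chi\Delta m_t$ a term $\gamma_t'$ with $|\gamma_t'|\le C_1\delta_tR_{t,k}$. The constants $c_1,C_1$ do not depend on $k$. Define
$$G_t=\Big\{R_{t,k}\le\frac{c_1}{2C_1},\quad\max_{1\le i\le k}R_{t-i,k-i}\le K,\quad|M_{t-k}|\ge\mu\Big\}\in\mathcal F_{t-k-1}.$$
By Lemmas 2.1 and 5.1, we can choose $k\ge q$, then $K$, $\mu$ and $t_0$, so that $\mathbb P(G_t^c)\le\varepsilon$ for $t\ge t_0$.

**Step 3: a box of past values.** Work on $G_t\cap E_n$ and consider the box
$$\mathcal B=\big\{\Lambda^{k+1-j}\le X_{t-j}\le2\Lambda^{k+1-j},\ 2\le j\le k\big\}.$$
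If $\Lambda$ is large, then on $\mathcal B$, for $1\le i<k$ and every $\theta\in\Theta$,
$$|M_{t-i}(\theta)|\ge\min_\Theta|b_1|\,\Lambda^{k-i}-Ck\Lambda^{k-i-1}-1-K\ge1.$$
Thus, on $\mathcal B$, the variables $|M_{t-k}|,\dots,|M_{t-1}|$ are bounded above and away from zero. The variables $f_{t-k},\dots,f_{t-1}$, $\mu_t$ and $\gamma_t$ are bounded there.

By (N), the conditional density of $(X_{t-k},\dots,X_{t-2})$ given $\mathcal F_{t-k-1}$ is bounded below on $\mathcal B$. Also, on $\mathcal B$, we have $W_t=1$, and $\pi_t$ is bounded below on $[-2,2]$. So (5.9) gives
$$\mathbb E[Y_t\mid\mathcal F_{t-k-1}]\ge c\int_{\mathcal B}|\gamma_t|+c\,|w_t''-w_t|^2,$$
the integral being taken in $X_{t-k},\dots,X_{t-2}$.

The variable $\gamma_t$ is affine in these coordinates, and all norms on affine functions are equivalent. Therefore
$$\int_{\mathcal B}|\gamma_t|\ge c\Big(\sum_{j=2}^k|\Delta A_j+\chi\Delta B_j|+|\Delta A_0+\chi\Delta B_0+\gamma_t'+e_t|\Big).$$
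The term $j=2$ gives (5.8). By (5.10) and $|\gamma'_t|\le c_1\delta_t/2$, the bracket is also at least $c_1\delta_t/2-|e_t|$. Finally $|w_t'-w_t|^2\le2|w_t''-w_t|^2+C\delta_t$, and (5.7) follows. ∎

With $k$ as in Lemma 5.3 and $J=I\cap k\mathbb Z$, associate with each candidate
$$\mathsf L=\sum_{t\in I}W_t\psi_t,\qquad\mathsf T=\sum_{t\in J}\mathbb E[Y_t\mid\mathcal F_{t-k-1}],\qquad\mathsf V=\sum_{t\in I}\mathbb E[W_tD_t^2].$$

**Proposition 5.1.** *We have $\mathbb E|\mathsf L|\le\mathsf V/2+\sqrt{\mathsf V}$. Moreover, for all real $x,y$,*
$$\mathbb P(\mathsf L\le x,\ \mathsf T\ge y)\le e^{\lambda x/2-cy}.$$

*Proof.* By Lemma 3.1, the compensator of $\mathsf L$ is non-negative with mean at most $\mathsf V/2$, and the martingale part has variance at most $\mathsf V$. This proves the first bound.

The same lemma and successive conditioning give
$$\mathbb E\exp\Big(-\lambda\mathsf L+c_2\sum_{t\in I}Y_t\Big)\le1$$
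for some $c_2>0$. Since $0\le Y_t\le1$ and $Y_{t-k}$ is $\mathcal F_{t-k-1}$-measurable, successive conditioning along $J$ gives
$$\mathbb E\exp\Big(-c_2\sum_{t\in J}Y_t+(1-e^{-c_2})\mathsf T\Big)\le1.$$
By the Cauchy–Schwarz inequality, $\mathbb E\exp(-\lambda\mathsf L/2+(1-e^{-c_2})\mathsf T/2)\le1$. Markov's inequality concludes. ∎

## 6. Proofs for Section 3

### 6.1. Proof of Theorem 3.1 and of Theorem 3.3, part 1

Let $E_n$ be the event that $\sum R_{t,t-1}\le1/4$, the sum being over the $t$ such that $t$ or $t+1$ lies in $I$. For the zero start this sum vanishes. For the stationary start its mean tends to $0$, since $kr_k\to0$. Hence $\mathbb P(E_n)\to1$.

Each pair $(P,Q)$ defines a candidate with $\theta'_t=P(y_t)$, $w_t'=Q(y_t)$ and $|e_t|\le CR_{t,t-1}$. On $E_n$, the criterion (3.1) equals $\mathsf L(P,Q)$ plus a term that does not depend on $(P,Q)$.

Take the Taylor polynomials of $\theta^*(u+hy)$ and $s^*(u+hy)\omega$, and round their coefficients to the lattices. In Theorem 3.1 we have $h^\beta=2/N$, and in Theorem 3.3 the Taylor remainder is zero. For large $n$ we obtain an allowed pair $(P^*,Q^*)$ with
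$$|P^*(y_t)-\theta_t|+|Q^*(y_t)-w_t|^2\le C/N,\qquad t\in I.$$
By (5.6) and Proposition 5.1, $\mathbb E|\mathsf L(P^*,Q^*)|\le C_3$.

Fix $\varepsilon>0$. Let $G$ be the event that $G_t$ occurs for at least half of the $t\in J$. By Markov's inequality, $\mathbb P(G^c)\le2\varepsilon$.

On $G$, list the corresponding points $y_t$ in increasing order as $y_{(1)},y_{(2)},\dots$, and let $m$ be the integer part of their number divided by $\ell+1$. Then $m\ge cN$. For each $i\le m$, the points $y_{(i)},y_{(i+m)},\dots,y_{(i+\ell m)}$ are at mutual distance at least $c$. By Lagrange interpolation, the values of a polynomial of degree at most $\ell$ at these points control the Euclidean norm $\|\cdot\|$ of its coefficients. Summing (5.7) over these groups, we obtain on $G\cap E_n$
$$\mathsf T(P,Q)\ge c\,\mathsf d(P,Q)-C,\qquad\mathsf d(P,Q)=N\|P-P^*\|+N\|Q-Q^*\|^2.$$

On $E_n$ we have $\mathsf L(\hat P,\hat Q)\le\mathsf L(P^*,Q^*)$. The coefficients of $N(P-P^*)$ and $\sqrt N(Q-Q^*)$ form integer vectors $\mathbf i$ and $\mathbf j$ of fixed dimensions. Proposition 5.1, with $x=C_3/\varepsilon$, and a union bound give
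$$\mathbb P\big(\mathsf d(\hat P,\hat Q)>K\big)\le\mathbb P(E_n^c)+3\varepsilon+C_\varepsilon\sum_{|\mathbf i|+|\mathbf j|^2>K}e^{-c_\varepsilon(|\mathbf i|+|\mathbf j|^2)}.\tag{6.1}$$
The series tends to $0$ as $K\to\infty$. Thus $N|\hat P(0)-\theta^*(u)|$ is bounded in probability, uniformly in the curves and in the translation of the lattice. ∎

### 6.2. Proof of Theorem 3.4

The unobserved part of $M_t(\theta')$ is $\rho_t(\theta')=\sum_{i\ge0}b_{t+i}(\theta')X_{-i}$. Let $\kappa_0>1/2$ be the smallest value of $\kappa$ in $\Theta$. For $n/3\le t\le n$, orthogonality gives
$$\mathbb E\|\rho_t\|_{H^3}\le Cn^{1/2-\kappa_0}\log^3n,\qquad\mathbb E\|\rho_{t+1}-\rho_t\|_{H^3}\le Cn^{-1/2-\kappa_0}\log^3n.$$
Summing the increments shows that $\max_{n/3\le t\le n}R_{t,t-1}\to0$ in probability.

For $t\in I$, write $t=3n/4+nx/2$ with $x=y_t/2\in[-1/2,1/2]$. At the true parameter, the binomial series gives $\rho_t(\theta)=\sum_{l\ge0}\alpha_lx^l$, where
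$$\alpha_l=b\binom{-\kappa}l\sum_{i\ge0}\Big(\frac{3n}4+i\Big)^{-\kappa}\Big(\frac{n/2}{3n/4+i}\Big)^lX_{-i}.$$
We have $\|\alpha_l\|_2\le C(l+1)^C(2/3)^ln^{1/2-\kappa}$. So the event
$$E_n=\Big\{\max_{n/3\le t\le n}R_{t,t-1}\le1/4,\quad\sum_l|\alpha_l|\le1\Big\}\in\mathcal F_0$$
has probability tending to one.

Each triple $(\theta',w',S)$ defines a candidate with $e_t=w'(S(y_t/2)-\rho_t(\theta'))$, which is bounded on $E_n$. Let $(\theta^\circ,w^\circ)$ be the lattice point nearest to $(\theta,s\omega)$. Let $S^\circ$ be obtained by truncating the series at degree $\lceil\log_2n\rceil$ and rounding its coefficients. This polynomial is $\mathcal F_0$-measurable. On $E_n$ it is allowed, and the corresponding $e_t$ satisfy $|e_t|\le C/n$. By (5.6) and Proposition 5.1, $\mathbb E|\mathsf L(\theta^\circ,w^\circ,S^\circ)|\le C_3$.

There are at most $\exp(C\log^2n)$ triples. Since $B_2=2^{-\kappa}$, inequality (5.8) gives $\mathsf T\ge cn|\kappa'-\kappa|$ on $G\cap E_n$, with $G$ as in Section 6.1. The union bound yields
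$$\mathbb P\big(|\hat\kappa-\kappa|>K(\log n)^2/n\big)\le\mathbb P(E_n^c)+3\varepsilon+C_\varepsilon\,e^{(C-c_\varepsilon K)\log^2n}.$$
Taking $K$ large completes the proof. ∎

### 6.3. Proof of Theorem 3.2

We first bound the probability of small volatilities without the help of the weights. With the zero start, $M_t\ne0$ almost surely for all $t$, by induction from $M_1=1$.

**Lemma 6.1.** *Under the constant parameter $(\theta_0,s_0)$, there are $t_0$ and $\mathcal F_{t-2}$-measurable variables $Z_t$ such that, for $t\ge t_0$ and $x>0$,*
$$\mathbb P(|M_t|\le x\mid\mathcal F_{t-2})\le xZ_t,\qquad\mathbb EZ_t\le C.$$
*If $q_0=1$, then $Z_t\le C$.*

*Proof.* We start with an elementary bound. Fix $v\in\mathbb R^k\setminus\{0\}$. For $\alpha\in\mathbb R^k$ and $\sigma\ne0$, put $Y=|\alpha+\sigma\xi_0v|$ and $\varsigma=|\alpha|+|\sigma|$.

The set $\{Y\le x\}$ corresponds to an interval of values of $\xi_0$ of length at most $Cx/|\sigma|$. If $x\le|\alpha|/2$, then $|\xi_0|\ge c|\alpha|/|\sigma|$ on this interval, so $p\le C|\sigma|/|\alpha|$ there. In all cases,
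$$\mathbb P(Y\le x)\le Cx/\varsigma.\tag{6.2}$$
Also $Y\ge|\alpha^\perp|$, where $\alpha^\perp$ is the component of $\alpha$ orthogonal to $v$. Integrating (6.2), we get for $0<r<1$ and $\eta>0$
$$\mathbb EY^{-r}\le C_r\,\varsigma^{-r},\qquad\mathbb EY^{-1-\eta}\le C_\eta\,\varsigma^{-1}|\alpha^\perp|^{-\eta}.\tag{6.3}$$

Let $\mathbf x_t=(X_{t-1},\dots,X_{t-q_0})^\top$ and $\mathbf b=(b_1,\dots,b_{q_0})^\top$. Let $\mathbf A$ be the companion matrix of $a_1,\dots,a_{q_0}$. Since $\sum|a_j|<1$, we have $\mathbf A^j\to0$. Define
$$H_j(t)=1+\mathbf b^\top\mathbf A^{j-1}\mathbf x_t,\qquad V_k(t)=\max_{j\le k}|H_j(t)|.$$
Then $H_1(t)=M_t$ and
$$H_j(t+1)=H_{j+1}(t)+s_0H_1(t)\,\xi_t\,v_j,\tag{6.4}$$
where $v_j$ is the first entry of $\mathbf b^\top\mathbf A^{j-1}$. In particular $v_1=b_1\ne0$. The Cayley–Hamilton theorem gives
$$H_{q_0+1}-\sum_ja_jH_{q_0+1-j}=1-\sum_ja_j>0,$$
so $V_{q_0+1}\ge c$.

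By (6.2) and (6.4), we may take $Z_t=C/V_2(t-1)$. This settles the case $q_0=1$. It remains to bound $\mathbb EV_2(t)^{-1}$ for large $t$.

By (6.3) and (6.4), $\mathbb EV_k(t+1)^{-r}\le C\,\mathbb EV_{k+1}(t)^{-r}$ for $r<1$. Downward induction from $k=q_0+1$ gives $\mathbb E|M_t|^{-r}\le C$. Any fixed non-zero affine function of $\mathbf x_t$ then has bounded negative moments of order $r<1$. To see this, apply (6.3) with $k=1$ to the most recent observation on which it depends.

Consider the affine function $F=v_1H_3-v_2H_2$. If it vanishes identically, then $v_1=v_2$ and $\mathbf b^\top\mathbf A^2=\mathbf b^\top\mathbf A$. Since $\mathbf A^j\to0$, this forces $\mathbf b^\top\mathbf A=0$, so $H_2\equiv1$ and $V_2\ge1$.

Otherwise, let $k\ge2$. The vector $\alpha=(H_2,\dots,H_{k+1})$ satisfies $|\alpha^\perp|\ge c|F|$, and (6.3) gives
$$\mathbb EV_k(t+1)^{-1-\eta}\le C_\eta\,\mathbb E\big[V_{k+1}(t)^{-1}|F(t)|^{-\eta}\big].$$
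By Hölder's inequality and downward induction, each $V_k^{-1}$ with $k\ge2$ has a bounded moment of some order larger than one. ∎

We now prove the theorem. Let $\phi:\mathbb R\to[0,1]$ be smooth and supported in $[-1,1]$, with $\phi(0)=1$. Keeping $s^*\equiv s_0$, compare the constant curve $\theta_0$ with
$$\theta^1(x)=\theta_0+\delta\,\phi\big((x-u)/h\big)\,\mathbf e,\qquad\delta=\varepsilon h^\beta,\quad h=n^{-1/(\beta+1)}.$$
For small $\varepsilon$ and large $n$, both curves lie in $\mathcal C(\beta,L)$. For constant parameters use instead $\theta^1=\theta_0+\delta\mathbf e$ with $\delta=\varepsilon/n$. In both cases the parameters differ at no more than $C\varepsilon/\delta$ times.

Let $1-\mathsf h_t$ be the Hellinger affinity between the two conditional laws of $X_t$ given the same past. Write $f_t^1,M_t^1$ for the coefficients under $\theta^1$. The Fisher information for location and scale is finite, so
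$$\mathsf h_t\le C\min\Big(1,\frac{(f_t^1-f_t)^2+(M_t^1-M_t)^2}{M_t^2}\Big)\le C\delta^2+C\min\Big(1,\frac{\delta^2K_t^2}{M_t^2}\Big).$$
Here $K_t=1+R_{t,1}$ in case 1, where we used $|X_{t-1}|\le C(1+|M_t|)$. In case 2, $K_t=1$.

Take expectations under $\theta_0$. For $t\ge t_0$, Lemma 6.1 gives
$$\mathbb E\mathsf h_t\le C\delta^2+C\delta\,\mathbb E[K_tZ_t]\le C\delta.$$
The finitely many earlier terms tend to zero by dominated convergence. Hence $\limsup_n\sum_t\mathbb E\mathsf h_t\le C\varepsilon$.

Let $\Lambda_t$ be the square root of the ratio of the two conditional densities at $X_t$. Then
$$\mathbb E[\Lambda_t-1\mid\mathcal F_{t-1}]=-\mathsf h_t,\qquad\mathbb E[(\Lambda_t-1)^2\mid\mathcal F_{t-1}]=2\mathsf h_t.$$
Thus $\sum(\Lambda_t-1)$ and $\sum(\Lambda_t-1)^2$ tend to zero in probability as $n\to\infty$ and then $\varepsilon\to0$. The likelihood ratio $\prod\Lambda_t^2$ therefore tends to one.

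For a small fixed $\varepsilon$ and large $n$, the total variation distance $\mathbb E(1-\prod\Lambda_t^2)_+$ is at most $1/2$. The two values of $\mathbf e\cdot\theta^*(u)$ differ by $\delta|\mathbf e|^2$, and Le Cam's two-point inequality concludes. ∎

### 6.4. Proof of Theorem 3.3, part 2

Here the truncation is exact for $t\in I$, so $e_t=0$ and $E_n$ is the whole space. By (5.3), $\nu$ is finite and $\int|\Gamma|\,d\nu<\infty$. Put $w=s\omega$.

**Step 1: the limit process.** By Lemmas 3.1 and 5.2, both $\varphi_v^2$ and the $\zeta$-average of $\varphi_v$ are integrable for the Poisson intensity. Hence $\mathcal L(v)$ exists in $\mathbb L^1$.

Let $v\ne0$. Differentiating (5.10) shows that $\Gamma_t\cdot v$ is a non-zero affine function of $X_{t-2},\dots,X_{t-q}$. On the box $\mathcal B$ of Lemma 5.3 we have $W_t\pi_t(0)\ge c$. So $\int|\Gamma\cdot v|\,d\nu>0$, and by homogeneity this integral is at least $c|v|$.

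Since $D(w+\Gamma\cdot v/x,w)\ge1$ for $0<|x|\le c|\Gamma\cdot v|$, the exponential formula, Lemma 3.1 and Fatou's lemma give
$$\mathbb Ee^{-\lambda\mathcal L(v)}\le e^{-c|v|}.$$
Therefore $\mathcal L(v)\to\infty$ almost surely along any translate of $\mathbb Z^d$, and the minimum is attained.

If $\Gamma\cdot v\ne\Gamma\cdot v'$, then $\varphi_v\ne\varphi_{v'}$ for almost every $(x,\zeta)$. So for $v\ne v'$, the variable $\mathcal L(v)-\mathcal L(v')$ is infinitely divisible with infinite Lévy measure. Such a law has no atoms [18, Theorem 27.4]. The minimizer is thus unique.

**Step 2: only the small volatilities matter.** Let $\mathsf L(v,y)$ be the value of $\mathsf L$ at $(\theta+v/N,\ w+y/\sqrt N)$. Put $O_t=\{|NM_t|\le K\}$ and
$$S_{N,K}(v)=\sum_{t\in I}W_t\mathbf 1_{O_t}\,\varphi_v(NM_t,\Gamma_t,\xi_t).$$
We claim that, for fixed $v$ and any bounded sequence $(y_N)$,
$$\lim_{K\to\infty}\limsup_{N\to\infty}\mathbb E\big|\mathsf L(v,y_N)-\mathsf L(0,y_N)-S_{N,K}(v)\big|=0.\tag{6.5}$$
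Write $w_N=w+y_N/\sqrt N$. In (5.4) we have $w''=w_N+O(1/N)$, and $N\gamma_t-\Gamma_t\cdot v\to0$ in $\mathbb L^1$. The $t$-th term of $\mathsf L(v,y_N)-\mathsf L(0,y_N)$ is
$$W_t\big[\Phi(\xi_t,\zeta_t/s)-\Phi(\xi_t,w_N/s)\big].$$

Consider first the terms on $O_t^c$, and let $D_t'=D(\zeta_t,w_N)$. By (5.3), Lemma 5.2 and stationarity,
$$\mathsf V':=\sum_{t\in I}\mathbb E\big[W_t\mathbf 1_{O_t^c}D_t'^2\big]\le C/N+C\,\mathbb E\big[|N\gamma_t|\min(1,|N\gamma_t|/K)\big].$$
This tends to zero as $N\to\infty$ and then $K\to\infty$.

The gradient of $\Psi$ at $w_N/s$ is $O(N^{-1/2})$. By (5.2), the bracket is bounded by $D'_t$, and its conditional mean is at most $CN^{-1/2}D_t'+D_t'^2/2$ in absolute value. The sum of the terms on $O_t^c$ therefore has $\mathbb L^1$ norm at most $C(\sqrt{\mathsf V'}+\mathsf V')$.

For the terms on $O_t$, (5.2) and (5.3) bound the $\mathbb L^1$ distance between their sum and $S_{N,K}(v)$ by
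$$\frac{CK}{\sqrt N}+C\,\mathbb E\int_{-K}^KD\Big(w''+\frac{N\gamma_t}x,\ w+\frac{\Gamma_t\cdot v}x\Big)dx.$$
The integrand tends to zero in measure, and it is bounded in $\mathbb L^2$ by Lemma 5.2. The integral thus tends to zero, which proves (6.5).

**Step 3: Poisson convergence.** Let $\varphi$ be a real linear combination of finitely many $\varphi_v$. Put
$$\Xi_t=\exp\big(\mathrm iW_t\mathbf 1_{O_t}\varphi(NM_t,\Gamma_t,\xi_t)\big).$$
Then
$$\upsilon_t:=\mathbb E[\Xi_t-1\mid\mathcal F_{t-2}]=\frac{W_t}N\int_{-K}^K\!\int\big(e^{\mathrm i\varphi(x,\Gamma_t,\zeta)}-1\big)\,p(\zeta)\,\pi_t(x/N)\,d\zeta\,dx,$$
and $|\upsilon_t|\le CK/N$. By continuity of $p$, dominated convergence and the ergodic theorem,
$$\sum_{t\in I}\upsilon_t\longrightarrow\Upsilon:=\int_{|x|\le K}(e^{\mathrm i\varphi}-1)\,dx\,\nu(d\Gamma)\,p(\zeta)d\zeta$$
in probability.

The variable $\Xi_t$ is measurable for the filtration $\mathcal G_t=\mathcal F_{t-1}\vee\sigma(\xi_t\mathbf 1_{O_t})$. For $N>2K$, we have $W_t=0$ on $O_{t-1}$. Outside $O_{t-1}$, the $\sigma$-fields $\mathcal G_{t-1}$ and $\mathcal F_{t-2}$ have the same trace. Hence $\mathbb E[\Xi_t\mid\mathcal G_{t-1}]=1+\upsilon_t$, and for large $N$,
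$$\mathbb E\prod_{t\in I}\frac{\Xi_t}{1+\upsilon_t}=1.$$
The product $\prod(1+\upsilon_t)$ is bounded away from zero and tends to $e^\Upsilon$ in probability. It follows that $\mathbb E\prod\Xi_t\to e^\Upsilon$.

So $S_{N,K}$ converges, in finite dimensional distributions, to the Poisson sums over $|x_i|\le K$. Since $\mathsf L(0,0)=0$, (6.5) shows that $\mathsf L(\cdot,0)$ converges to $\mathcal L$ in the same sense. It also shows that
$$\mathsf L(v,y_N)=\mathsf L(0,y_N)+\mathsf L(v,0)+o_{\mathbb P}(1).\tag{6.6}$$

**Step 4: conclusion.** The values of $v=N(\theta'-\theta)$ lie in $U'+\mathbb Z^d$, where $U'=U-N\theta$ modulo $\mathbb Z^d$. This variable is uniform and independent of the data, so we may condition on it.

By (6.1), with probability arbitrarily close to one, the minimizing pair $(v,y)$ lies in a fixed ball. This ball contains a bounded number of lattice points. On these points, (6.6) shows that the minimization in $v$ is that of $\mathsf L(v,0)$, up to $o_{\mathbb P}(1)$. By Step 1, the limit $\mathcal L$ has no ties and tends to infinity. The convergence of the minimizers follows by letting the radius of the ball grow. ∎
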